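\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\Hs}{\mathcal{H}^{s}}

\begin{document}
\title{A Short Proof of the Local Well-posedness\\ of the Coupled KdV-KdV Systems on $\mathbb{R}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang and Zhang proved that a system of two quadratically coupled KdV equations is locally analytically well-posed in $H^s(\R)\times H^s(\R)$ above one of the indices $-\frac{13}{12}$, $-\frac34$, $0$, $\frac34$, according to its coefficients. Their proof rests on four types of bilinear estimates, each considered in five ranges of the ratio of the dispersion coefficients.

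We give a short, self-contained proof of their theorem, with all its endpoints and first order terms. We show that a bilinear estimate holds whenever its multiplier lies pointwise below an explicit weight, made from the resonance function and the differences of the group velocities. The weight has the same form for every type and every ratio, so what remains is a comparison of powers. No earlier bilinear estimate is assumed. The estimate of Kenig, Ponce and Vega for the single KdV equation comes out as a special case.
\end{abstract}

{\let\thefootnote\relax
\footnotetext{2020 Mathematics Subject Classification. 35Q53; 35G55.}
\footnotetext{Key words and phrases. KdV-KdV systems; Local well-posedness; Bilinear estimates; Resonance; Group velocity.}}

\section{Introduction}

\subsection{Problem to study}

Let $a_1,a_2\neq0$ and $b_{ij},c_{ij},d_{ij}$ be real constants. We consider real-valued solutions, with $x\in\R$, of
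\begin{equation}\label{sys}
\left\{\begin{array}{rcl}
u_t+a_{1}u_{xxx}+b_{11}u_x &=& -b_{12}v_x+c_{11}uu_x+c_{12}vv_x+d_{11}u_{x}v+d_{12}uv_{x},\\[2pt]
v_t+a_{2}v_{xxx}+b_{22}v_x &=& -b_{21}u_x+c_{21}uu_x+c_{22}vv_x +d_{21}u_{x}v+d_{22}uv_{x},\\[2pt]
(u,v)|_{t=0} &=& (u_{0},v_{0})\in\Hs:=H^s(\R)\times H^s(\R).
\end{array}\right.
\end{equation}
We speak of \emph{divergence form} when $d_{11}=d_{12}$ and $d_{21}=d_{22}$. The family \eqref{sys} contains the models of Majda-Biello \cite{MB03} and Hirota-Satsuma \cite{HS81}. After diagonalization, it also contains the Gear-Grimshaw model \cite{GG84} with invertible dispersion matrix.

\begin{definition}
The problem \eqref{sys} is \emph{locally analytically well-posed} in $\Hs$ if to each $\kappa>0$ there correspond a time $T>0$ and a Banach space $Y_T\hookrightarrow C([0,T];\Hs)$ with two properties:
\begin{enumerate}[(a)]
\item each datum of norm at most $\kappa$ has exactly one solution in $Y_T$;
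\item this solution is a real analytic function of the datum.
\end{enumerate}
\end{definition}

\subsection{Literature review}

For the single KdV equation, Bourgain \cite{Bou93} reached $s\ge0$ by iterating in the Fourier restriction spaces. Kenig, Ponce and Vega \cite{KPV96} reached $s>-\frac34$ by a sharp bilinear estimate, and Tao \cite{Tao01} later derived that estimate from bounds on dyadic blocks. For systems, the answer depends on the ratio $r=a_2/a_1$.

\begin{itemize}
\item Particular systems. Bona-Ponce-Saut-Tom \cite{BPST92} treated the Gear-Grimshaw system, and Feng \cite{Fen94} the Hirota-Satsuma system, for $s\ge1$ under conditions on the coefficients. Oh \cite{Oh09} obtained $s\geq0$ for the Majda-Biello system with $r\in(0,4)\setminus\{1\}$. Alvarez-Carvajal \cite{AC08} obtained $s>-\frac34$ for the divergence form with $r=-1$.

\item The general system. Yang and Zhang \cite{YZ} proved Theorem \ref{main} below. They distinguish four types of bilinear estimates and five ranges of $r$. Some of the twenty resulting cases are taken from \cite{KPV96,Oh09,AC08}, and representatives of the others are proved one at a time. Each of these proofs splits the domain, according to the largest modulation or the roots of auxiliary quadratics, and estimates an integral on every piece.

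\item Frequency-restricted estimates. Correia-Oliveira-Silva \cite{COS} and Correia-Linares-Silva \cite{CLS} reduce multilinear estimates to bounds for integrals over sublevel sets of the resonance function. With this method and the known KdV estimate, Deiga \cite{Dei26} recovered the result of \cite{YZ} for the Hirota-Satsuma system with $r\ne1$ and extended it to $H^k\times H^s$. There the integral bounds are verified separately for each coupling term and each region.
\end{itemize}

\subsection{Main result on well-posedness}

Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[{Yang-Zhang \cite[Theorem 1.2]{YZ}}]\label{main}
Put $r=a_2/a_1$, and if $r=1$ suppose that $b_{12}=b_{21}=0$. In each row of Table \ref{tab-main}, the problem \eqref{sys} is locally analytically well-posed in $\Hs$ for $s$ in the general range. Under the extra hypothesis of that row, the same is true in the improved range.
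\end{theorem}

\begin{table}[!ht]
\renewcommand\arraystretch{1.35}
\centering
\begin{tabular}{|c|c|c||c|c|}\hline
Case & $r$ & General range & Extra hypothesis & Improved range\\\hline
(1) & $r<0$ & $s>-\frac34$ & $(c_{ij})=0$, divergence form & $s\ge-\frac{13}{12}$\\\hline
(2) & $0<r<\frac14$ & $s\ge0$ & $c_{12}=d_{21}=d_{22}=0$ & $s>-\frac34$\\\hline
(3) & $r=\frac14$ & $s\ge\frac34$ & $c_{21}=d_{11}=d_{12}=0$ & $s\ge0$\\\hline
(4) & $\frac14<r<1$ & $s\ge0$ & & \\\hline
(5) & $r=1$ & $s>0$ & divergence form & $s>-\frac34$\\\hline
(6) & $1<r<4$ & $s\ge0$ & & \\\hline
(7) & $r=4$ & $s\ge\frac34$ & $c_{12}=d_{21}=d_{22}=0$ & $s\ge0$\\\hline
(8) & $r>4$ & $s\ge0$ & $c_{21}=d_{11}=d_{12}=0$ & $s>-\frac34$\\\hline
\end{tabular}
\caption{Ranges of well-posedness}\label{tab-main}
\end{table}

As in \cite{YZ}, the space $Y_T$ is a product of two Fourier restriction spaces. We prove uniqueness in the whole of this space.

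\subsection{Remarks}

\begin{remark}[Where the simplification lies]
We carry out every integration, and the only comparison of modulations, before looking at $r$, at $s$ or at the position of the derivative. The outcome is a pointwise criterion, Proposition \ref{crit}. Two observations make it quick to apply. If one frequency is much smaller than the other two, a single parameter bounds from below both the resonance function and the differences of the group velocities, whatever the ratio is. If the three frequencies are comparable, only two questions matter: is the interaction nonresonant, and do the two incoming waves have different velocities? The four combinations give the four indices. We never have to locate a resonant or a coherent direction.
\end{remark}

\begin{remark}[What is borrowed]
The elementary tools are known, although we prove each of them. The Cauchy-Schwarz test is from \cite{KPV96}; see also \cite[Lemma 3.9]{Tao01}. The second kernel of Lemma \ref{kernels} is a form of the bilinear Airy estimate, see Gr\"unrock \cite{Gru05}, and its change of variables is used in \cite{YZ} as well. The gain of a quarter derivative in the third kernel appears in \cite{KPV96,Tao01}, and in \cite{YZ} for unequal dispersions. Exchanging the exponents of two modulations is standard, and eliminating the time frequencies in advance is in the spirit of \cite{COS,CLS}. From \cite{YZ} we take the value $b=\frac{11}{18}$, Lemma \ref{coupling}, the use of scaling, and the insight that resonance and coherence, in the sense of \cite{Tao01}, account for the indices. Studying the intersection of the resonant and coherent sets is the viewpoint of space-time resonances \cite{Ger11}.
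\end{remark}

\begin{remark}
The counterexamples of \cite{YZ} to the bilinear estimates below the four indices are separate results. They play no role in Theorem \ref{main} and are not revisited here.
\end{remark}

\subsection{Organization}

Section \ref{sec-pre} contains the linear theory. In Section \ref{sec-bil} we state one bilinear theorem, and in Section \ref{sec-wp} we deduce Theorem \ref{main} from it. The bilinear theorem is proved in Section \ref{sec-proof}.

\section{Preliminaries}\label{sec-pre}

We write $\la x\ra=1+|x|$. The symbols $\ls$, $\gs$, $\sim$ hide positive constants that may depend on $s$, $b$ and the dispersion coefficients. They never depend on the first order coefficients $\bt$, $\bt_l$, which lie in $[-1,1]$ in all estimates.

The Fourier restriction space $X^{\al,\bt}_{s,b}$ has the norm
\[
\|w\|_{X^{\al,\bt}_{s,b}}=\big\|\la\xi\ra^s\la\tau-\al\xi^3+\bt\xi\ra^b\,\widehat w(\xi,\tau)\big\|_{L^2(\R^2)} .
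\]
For a time interval $I$, the space $X^{\al,\bt}_{s,b}(I)$ consists of the restrictions to the interior of $\R\times I$, with the quotient norm. Given pairs $(\al_l,\bt_l)$, we abbreviate
\[
\phi_l(\xi)=\al_l\xi^3-\bt_l\xi,\qquad X^l_{s,b}=X^{\al_l,\bt_l}_{s,b}.
\]
The first lemma is standard, cf.\ \cite{KPV93}.

\begin{lemma}\label{linear}
Let $\frac12<b\le1$ and $I=[t_0,t_0+T]$ with $0<T\le1$. Then $X^{\al,\bt}_{s,b}(I)\hookrightarrow C(I;H^s)$, and the following hold.
\begin{enumerate}[(a)]
\item The solution of $w_t+\al w_{xxx}+\bt w_x=F$, $w(t_0)=w_0$, satisfies, uniformly in $I$,
\[
\|w\|_{X^{\al,\bt}_{s,b}(I)}\ls\|w_0\|_{H^s}+\|F\|_{X^{\al,\bt}_{s,b-1}(I)}.
\]
\item If $w\in X^{\al,\bt}_{s,b}$ and $w(t_0)=0$, then $\|w\|_{X^{\al,\bt}_{s,b}(I)}\to0$ as $T\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $t_0=0$. Conjugation by the linear group turns the space into $H^b:=H^b(\R_t;H^s)$ and the equation into $w_t=F$. The embedding is then Sobolev's. Fix $\psi\in C_0^\infty(\R)$ equal to $1$ on $[0,1]$.

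For (a), extend $F$ and write $F=G+G_t$ with $\|G\|_{H^b}\sim\|F\|_{H^{b-1}}$. On $I$ we have
\[
w=\psi\,\big(w_0-G(0)\big)+\psi\,G+\psi\int_0^tG\,dt'.
\]
The first two terms are bounded in $H^b$, and the last in $H^1$, by a multiple of $\|w_0\|_{H^s}+\|G\|_{H^b}$.

For (b), the seminorms $w\mapsto\|w-\psi\, w(0)\|_{H^b(I)}$ are bounded on $H^b$ uniformly in $T$. For $w\in C_0^\infty(\R;H^s)$ they are at most $\|\psi(t/T)(w-w(0))\|_{H^1}=O(T^{1/2})$. By density they tend to zero for every $w\in H^b$.
\end{proof}

\begin{lemma}\label{coupling}
If $\al_1\ne\al_2$ and $\frac12<b\le\frac23$, then $\|w_x\|_{X^2_{s,b-1}}\ls\|w\|_{X^1_{s,b}}$.
\end{lemma}

\begin{proof}
Since $b$ and $1-b$ are at least $\frac13$, we have $|\xi|\ls\la\phi_1(\xi)-\phi_2(\xi)\ra^{1/3}\le\la\tau-\phi_1(\xi)\ra^{b}\la\tau-\phi_2(\xi)\ra^{1-b}$.
\end{proof}

\section{Main result on bilinear estimates}\label{sec-bil}

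For $b\in(\frac12,\frac23]$ set
\[
\sigma=3(1-b)\in\big[1,\tfrac32\big),\qquad \theta=\frac{1-b}{b}\in\big[\tfrac12,1\big).
\]
We fix $b$ in terms of $s$ alone. If $s\le-\frac34$, let $b=\frac{11}{18}$, so that $\sigma=\frac76$. If $s>-\frac34$, take $b$ so close to $\frac12$ that
\begin{equation}\label{b}
\sigma\ge\tfrac34-s\qquad\text{and, in case } s>0,\qquad \theta\ge1-2s .
\end{equation}
This is possible because $\sigma\to\frac32$ and $\theta\to1$ as $b\to\frac12$.

\begin{theorem}\label{bil}
Let $\al_1,\al_2,\al_3$ be nonzero real numbers which equal $\al,\al,q\al$ in some order, and let $|\bt_l|\le1$. Suppose that one of the following holds:
\begin{enumerate}[(i)]
\item $s\ge\frac34$;
\item $s\ge0$ and $q\ne\frac14$;
\item $s>-\frac34$, and $q<\frac14$ or $q=1$;
\item $-\frac{13}{12}\le s\le-\frac34$ and $\al_1\al_2<0$.
\end{enumerate}
Then
\begin{equation}\label{D}
\|\partial_x(w_1w_2)\|_{X^3_{s,b-1}}\ls\|w_1\|_{X^1_{s,b}}\|w_2\|_{X^2_{s,b}}.
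\end{equation}
In cases (i)--(iii), provided that $\al_1\ne\al_2$ or $s>0$, we also have
\begin{equation}\label{ND}
\|(\partial_xw_1)w_2\|_{X^3_{s,b-1}}+\|w_1\partial_xw_2\|_{X^3_{s,b-1}}\ls\|w_1\|_{X^1_{s,b}}\|w_2\|_{X^2_{s,b}}.
\end{equation}
\end{theorem}

As usual, the products are extended from Schwartz functions by continuity. Equivalently, one truncates both factors to $|\xi|\le K$, multiplies, and lets $K\to\infty$. This operation is local in time, so the estimates pass to the spaces $X^l_{s,b}(I)$ with the same constants.

\section{Proof of the main result on well-posedness}\label{sec-wp}

\noindent\textbf{The quadratic terms.} To each quadratic term of \eqref{sys} attach the dispersion coefficients $\al_1,\al_2$ of its two factors and the coefficient $\al_3$ of its equation:
\[
\renewcommand\arraystretch{1.2}
\begin{array}{c|c|c}
\text{terms} & (\al_1,\al_2,\al_3) & q\\\hline
c_{11};\ \ c_{22} & (a_1,a_1,a_1);\ \ (a_2,a_2,a_2) & 1\\
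c_{21};\ \ d_{11},d_{12} & (a_1,a_1,a_2);\ \ (a_1,a_2,a_1) & r\\
c_{12};\ \ d_{21},d_{22} & (a_2,a_2,a_1);\ \ (a_1,a_2,a_2) & 1/r
\end{array}
\]
We check that Theorem \ref{bil} covers every term present in each entry of Table \ref{tab-main}. The $c$-terms are derivatives of squares, and the $d$-terms have $\al_1\ne\al_2$ unless $r=1$. So the proviso for \eqref{ND} matters only in row (5), and both ranges of that row follow from (iii). In the other rows the general range follows from (iii) if $r<0$, from (i) if $r\in\{\frac14,4\}$, and from (ii) otherwise.

In rows (2) and (8) the extra hypothesis removes the terms with $q>4$, so (iii) applies. In rows (3) and (7) it removes those with $q=\frac14$, so (ii) applies. In row (1) it leaves only $(uv)_x$, and (iv) supplies the additional values of $s$.

\medskip
\noindent\textbf{Scaling.} Write $w=(u,v)$. For $\lambda\ge1$, the dilation $w\mapsto\lambda^{-2}w(\lambda^{-1}x,\lambda^{-3}t)$ replaces $b_{ij}$ by $\lambda^{-2}b_{ij}$ and keeps the other coefficients. It maps $X^{\al,\bt}_{s,b}([0,\lambda^{-3}])$ isomorphically onto $X^{\al,\lambda^{-2}\bt}_{s,b}([0,1])$, and it multiplies the norm of the datum by at most $\lambda^{-3/2+\max\{0,-s\}}\le\lambda^{-5/12}$. Hence it suffices to work on $[0,1]$ with
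\[
|b_{ij}|\le\eps,\qquad \|w_0\|_{\Hs}<\eps,
\]
where $\eps\in(0,1]$ may depend on $s$, $a_i$, $c_{ij}$ and $d_{ij}$.

\medskip
\noindent\textbf{Existence and analyticity.} For $I=[t_0,t_0+T]\subset[0,1]$, let $Y(I)$ be the space of real-valued pairs in $X^{a_1,b_{11}}_{s,b}(I)\times X^{a_2,b_{22}}_{s,b}(I)$. In $Y(I)$ the system is equivalent to
\begin{equation}\label{duh}
w=\mathcal S\,w(t_0)+\mathcal Lw+\mathcal B(w,w).
\end{equation}
Here $\mathcal S$ is the free evolution, $\mathcal L$ is the Duhamel integral from $t_0$ of $-(b_{12}v_x,b_{21}u_x)$, and the bilinear map $\mathcal B$ is the Duhamel integral of the quadratic terms. Note that $\mathcal L=0$ if $r=1$. Lemmas \ref{linear} and \ref{coupling} and Theorem \ref{bil} give $C_0\ge1$, independent of $I$, $\eps$ and $b_{ij}$, such that
\[
\|\mathcal Sw_0\|\le C_0\|w_0\|_{\Hs},\qquad \|\mathcal Lw\|\le C_0\eps\|w\|,\qquad\|\mathcal B(w,z)\|\le C_0\|w\|\|z\|
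\]
in the norm of $Y(I)$. Take $\rho=1/(8C_0)$, $\eps=\rho/(2C_0)$ and $I=[0,1]$. On the ball $\|w\|\le\rho$, the map $\Phi(w)=\mathcal Sw_0+\mathcal Lw+\mathcal B(w,w)$ has Lipschitz constant at most $C_0\eps+2C_0\rho\le\frac12$, and $\|\Phi(0)\|<\rho/2$. So it has a unique fixed point $w$ in this ball, and $\|w\|<\rho$. The map $(w_0,w)\mapsto w-\Phi(w)$ is a continuous polynomial whose derivative in $w$ is within $\frac12$ of the identity. By the analytic implicit function theorem, $w$ is an analytic function of $w_0$.

\medskip
\noindent\textbf{Uniqueness.} Let $w+z\in Y([0,1])$ be any solution with the same datum. Let $t_0$ be the largest time such that $z=0$ on $[0,t_0]$, and suppose that $t_0<1$. On $I=[t_0,t_0+T]$ we have $\|w\|_{Y(I)}\le\rho$, so subtracting the two equations \eqref{duh} gives
\[
\|z\|_{Y(I)}\le\big(\tfrac12+C_0\|z\|_{Y(I)}\big)\|z\|_{Y(I)}.
\]
By Lemma \ref{linear}(b), the bracket is less than $1$ for small $T$. Then $z=0$ on $I$, against the choice of $t_0$. This proves Theorem \ref{main}.\qed

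\section{Proof of the bilinear estimates}\label{sec-proof}

\subsection{Idea of the proof}

Throughout this section $\{i,j,k\}=\{1,2,3\}$. We work on
\[
A=\{(\vec\xi,\vec\tau)\in\R^6:\ \xi_1+\xi_2+\xi_3=\tau_1+\tau_2+\tau_3=0\},
\]
with the measure $d\xi_i\,d\tau_i\,d\xi_k\,d\tau_k$, which is the same for every choice of $i$ and $k$. Put
\begin{gather*}
L_l=\tau_l-\phi_l(\xi_l),\qquad M_l=\la L_l\ra,\qquad (e_1,e_2,e_3)=(b,b,1-b),\qquad D=M_1^{e_1}M_2^{e_2}M_3^{e_3},\\
N=\max_l|\xi_l|,\qquad n=\min_l|\xi_l|,\qquad H=\sum_l\phi_l(\xi_l)=-\sum_lL_l,\qquad V_k=|\phi_i'(\xi_i)-\phi_j'(\xi_j)|.
\end{gather*}
Thus $H$ is the resonance function, and $V_k$ is the gap between the group velocities of the waves $i$ and $j$.

We call a function $K\ge0$ on $A$ a \emph{good kernel} if
\[
\int_AK\prod_{l=1}^3|f_l(\xi_l,\tau_l)|\ls\prod_{l=1}^3\|f_l\|_{L^2(\R^2)}\qquad\text{for all }f_1,f_2,f_3.
\]
We call a function $m(\vec\xi)\ge0$ \emph{admissible} if $m/D$ is a good kernel. Each property is inherited by any function dominated by a constant times a finite sum of functions that have it. By duality, Plancherel's theorem and the oddness of $\phi_3$, Theorem \ref{bil} follows once we show that
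\begin{equation}\label{m}
m=d\,\Big(\frac{\la\xi_3\ra}{\la\xi_1\ra\la\xi_2\ra}\Big)^{s}
\end{equation}
is admissible, where $d=|\xi_3|$ for \eqref{D} and $d=N$ for \eqref{ND}.

The plan is to build admissible weights from $H$ and the $V_k$ (Section \ref{sub-aux}), to bound $H$ and the $V_k$ from below (Section \ref{sub-res}), and to compare the weights with $m$ (Section \ref{sub-end}). Integrals occur only in the first of these steps.

\subsection{Auxiliary estimates}\label{sub-aux}

\begin{lemma}\label{kernels}
For each fixed $R\ge1$ and each ordering $i,j,k$, the following are good kernels:
\[
\frac{\one_{n\le R}}{M_1^b},\qquad\qquad\frac{V_k^{1/2}}{M_i^bM_j^b},\qquad\qquad\frac{\one_{|\xi_k|\ge1}\,|\xi_k|^{1/4}}{M_i^bM_j^{1/3}}.
\]
\end{lemma}

\begin{proof}
Apply the Cauchy-Schwarz inequality in $(\xi_i,\tau_i)$ and then in $(\xi_k,\tau_k)$. This shows that $K$ is good if $\iint K^2\,d\xi_i\,d\tau_i\ls1$ uniformly in $(\xi_k,\tau_k)$. We use $L_i$ in place of $\tau_i$ as a variable. Since $\int M_i^{-2b}\,dL_i<\infty$, it suffices to show that
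\begin{equation}\label{test}
\int(M_i^bK)^2\,d\xi_i\ls1\qquad\text{uniformly for fixed }\xi_k,\ \tau_k,\ L_i .
\end{equation}

\emph{First kernel.} It is enough to treat $\one_{|\xi_l|\le R}\,M_1^{-b}$ for each $l$. Take $i=1$ and $k\notin\{1,l\}$. Then $\xi_1$ is confined to an interval of length $2R$, and \eqref{test} holds.

\emph{Second kernel.} As a function of $\xi_i$, the quantity $L_j=-L_i-L_k-H$ is a polynomial of degree at most three, and its derivative has modulus $V_k$. It has at most three intervals of monotonicity, so
\begin{equation}\label{cov}
\int F(L_j)\,V_k\,d\xi_i\le3\int_\R F\qquad\text{for every }F\ge0.
\end{equation}
The choice $F=\la\cdot\ra^{-2b}$ gives \eqref{test}.

\emph{Third kernel.} Let $|\xi_k|\ge1$. We have
\[
V_k=\big|3\xi_k^2\,p(\xi_i/\xi_k)+\bt_j-\bt_i\big|,\qquad p(x)=\al_ix^2-\al_j(1+x)^2 .
\]
The polynomial $p$ is either of degree one, or of degree two with discriminant $4\al_i\al_j\ne0$. So $|p(x)|$ is at least a constant times the distance from $x$ to the nearest complex root, and $|\{x\in\R:|p(x)|\le\eta\}|\ls\eta$ for all $\eta>0$.

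Let $y,\Lambda\ge1$. If $V_k\le y$, then $|p(\xi_i/\xi_k)|\le y/\xi_k^2$, which confines $\xi_i$ to a set of measure $\ls y/|\xi_k|$. By \eqref{cov}, the set where $V_k>y$ and $M_j\le\Lambda$ has measure at most $6\Lambda/y$. Taking $y=(\Lambda|\xi_k|)^{1/2}$, we obtain
\[
|\{\xi_i:M_j\le\Lambda\}|\ls\Lambda^{1/2}|\xi_k|^{-1/2}.
\]
Hence $\int|\xi_k|^{1/2}M_j^{-2/3}\,d\xi_i\ls\sum_{\Lambda=2,4,8,\dots}\Lambda^{1/2-2/3}\ls1$, which is \eqref{test}.
\end{proof}

\begin{proposition}[Pointwise criterion]\label{crit}
Let $\frac12<b\le\frac23$ and fix $R\ge1$. The weights $\one_{n\le R}$, $\ V_3^{1/2}$, $\ \one_{|\xi_3|\le1}N^\theta$ and
\[
W=\min_{k=1,2,3}W_k,\qquad\text{where}\quad W_k=\la H\ra^{1-b}\,V_k^{1/2}+\la H\ra^{e_k}\,\one_{|\xi_k|\ge1}|\xi_k|^{1/4},
\]
are admissible.
\end{proposition}

\begin{proof}
For the first two weights, use Lemma \ref{kernels} and $D\ge M_1^bM_2^b$.

If $|\xi_3|\le1$, then $N\le|\xi_1|+1\ls1+V_2^{1/2}$. Since $b\theta=1-b$ and $x^\theta\le1+x$ for $x\geq0$,
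\[
\frac{N^\theta}{D}\le\frac1{M_1^b}\Big(\frac{N}{M_3^b}\Big)^{\theta}\ls\frac{\one_{n\le1}}{M_1^b}+\frac{V_2^{1/2}}{M_1^bM_3^b}.
\]
This settles the third weight.

For $W$, consider the part of $A$ where $M_k$ is the largest of $M_1,M_2,M_3$, and name the other two indices so that $i\ne3$. There $\la H\ra\le3M_k$, and
\[
D\ge M_k^{1-b}M_i^bM_j^b,\qquad D\ge M_k^{e_k}M_i^bM_j^{1/3}.
\]
The first inequality holds because the quotient of its two sides is $(M_k/M_3)^{2b-1}$. The second holds because $e_i=b$ and $e_j\ge\frac13$. So on this part, $W/D\le W_k/D$ is dominated by a constant times the sum of the last two kernels of Lemma \ref{kernels}.
\end{proof}

\subsection{The resonance function and the group velocities}\label{sub-res}

When $n<N/2$, exactly one index $k$ has $|\xi_k|=n$. In that case we set
\[
\mu=n\quad\text{if }\al_i=\al_j,\qquad\qquad\mu=N\quad\text{if }\al_i\ne\al_j.
\]

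\begin{lemma}\label{geo}
There are $\delta\in(0,\frac12)$ and $R\ge1/\delta$, depending only on $\al_1,\al_2,\al_3$, with the following properties.
\begin{enumerate}[(1)]
\item If $n<\delta N$ and $\mu N\ge R$, then $|H|\gs\mu N^2$ and $V_1,V_2,V_3\gs\mu N$.
\item If $n\ge\delta N$ and $N\ge R$, then
\begin{enumerate}[(a)]
\item $|H|+NV_3\gs N^3$ when $q\ne\frac14$;
\item $|H|\gs N^3$ when $q<\frac14$ or $q=1$;
\item $|H|\gs N^3$ and $V_3\gs N^2$ when $\al_1\al_2<0$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficients $\bt_l$ change $H$ by at most $3N$ and each $V_l$ by at most $2$. These errors are $O(1/R)$ times the asserted lower bounds. It is therefore enough to prove the bounds for $\bt_1=\bt_2=\bt_3=0$, without the conditions involving $R$, and then to take $R$ large. Since $\xi_1^3+\xi_2^3+\xi_3^3=3\xi_1\xi_2\xi_3$, we now have
\begin{equation}\label{H}
H=\al\,\xi_k\big(3\xi_i\xi_j+(q-1)\xi_k^2\big)\qquad\text{whenever }\al_i=\al_j=\al,\ \ \al_k=q\al .
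\end{equation}

(1) Let $|\xi_k|=n$. Then $\xi_i$ and $\xi_j$ have opposite signs and moduli $(1+O(\delta))N$. For small $\delta$ this gives $V_i,V_j\sim N^2\ge\mu N$. If $\al_i\ne\al_j$, then
\[
|H|=\big(|\al_i-\al_j|+O(\delta)\big)N^3,\qquad V_k=\big(3|\al_i-\al_j|+O(\delta)\big)N^2 .
\]
If $\al_i=\al_j$, then $|H|=(3|\al|+O(\delta))nN^2$ by \eqref{H}, and $V_k=3|\al\xi_k(\xi_i-\xi_j)|\sim nN$. So (1) holds for a small $\delta$, which we now fix.

(2) The functions $H$ and $V_3$ are homogeneous, and the set $\{N=1,\ n\ge\delta\}$ of frequency triples is compact. So we only need to show that the quantities in question do not vanish when $\xi_1\xi_2\xi_3\ne0$. Label the indices as in \eqref{H}.

For (a), suppose that $H=V_3=0$. By Euler's identity,
\[
0=3H=\sum_l\xi_l\,\phi_l'(\xi_l)=\xi_3\big(\phi_3'(\xi_3)-\phi_1'(\xi_1)\big).
\]
Hence all three velocities agree, that is, $\xi_i^2=\xi_j^2=q\xi_k^2$. As $\xi_k\ne0$, this forces $\xi_i=\xi_j=-\xi_k/2$ and $q=\frac14$.

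For (b), the bracket in \eqref{H} equals $3\xi_i\xi_j\ne0$ if $q=1$. If $q<\frac14$, it is at most $(q-\frac14)\xi_k^2<0$, because $4\xi_i\xi_j\le\xi_k^2$.

For (c), we have $q<0$, so (b) applies, and $V_3=3|\al_1|\xi_1^2+3|\al_2|\xi_2^2>0$.
\end{proof}

\subsection{Proof of Theorem \ref{bil}}\label{sub-end}

Take $\delta$ and $R$ from Lemma \ref{geo}. By Proposition \ref{crit}, it suffices to prove that the multiplier \eqref{m} satisfies
\begin{equation}\label{goal}
m\ \ls\ \one_{n\le R}+V_3^{1/2}+\one_{|\xi_3|\le1}N^\theta+W .
\end{equation}
Since $\la\xi_3\ra\le\la\xi_1\ra\la\xi_2\ra$, the multiplier is nonincreasing in $s$. In case (iv) we may therefore take $s=-\frac{13}{12}$.

If $|\xi_1|\le R$ or $|\xi_2|\le R$, then $\la\xi_3\ra\sim\la\xi_1\ra\la\xi_2\ra$ and $n\le R$, and \eqref{goal} follows from $m\ls N\ls1+V_3^{1/2}$. From now on $|\xi_1|,|\xi_2|>R$.

\medskip
\noindent\textbf{Comparable frequencies: $n\ge\delta N$.} Here $n\ge1$ and $m\sim N^{1-s}$. Since $3e_k\ge\sigma$ for each $k$, the definition of $W$ gives the following lower bounds.
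\[
\renewcommand\arraystretch{1.5}
\begin{array}{c|c|c}
 & V_3\text{ arbitrary} & V_3\gs N^2\\\hline
H\text{ arbitrary} & W\gs N^{1/4} & V_3^{1/2}\gs N\\\hline
|H|\gs N^3 & W\gs N^{\sigma+1/4} & W\gs\min\{N^{3b+1/4},\,N^{\sigma+1}\}
\end{array}
\]
The last entry uses the second summand of $W_1$ and $W_2$ and the first summand of $W_3$. The four cases of the theorem now follow from Lemma \ref{geo}(2).
\begin{enumerate}[(i)]
\item We have $1-s\le\frac14$, so the upper left entry suffices.
\item By (a), at each point $V_3\gs N^2$ or $|H|\gs N^3$. Either suffices, since $1-s\le1\le\sigma+\frac14$.
\item By (b) the lower left entry applies, and $1-s\le\sigma+\frac14$ by \eqref{b}.
\item By (c) the lower right entry applies, and $1-s=\frac{25}{12}=3b+\frac14<\sigma+1$.
\end{enumerate}

\medskip
\noindent\textbf{Separated frequencies: $n<\delta N$.} We first claim that
\begin{equation}\label{mu}
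\mu N^\sigma\ls W+\one_{|\xi_3|\le1}N^\theta .
\end{equation}
If $\mu N\ge R$, then Lemma \ref{geo}(1) gives
\[
W\gs(\mu N^2)^{1-b}(\mu N)^{1/2}=\mu N^\sigma(N/\mu)^{b-1/2}\ge\mu N^\sigma .
\]
If $\mu N<R$, then $n\le\mu<1$ because $N>R$. So $n=|\xi_3|$, and $\mu N^\sigma\le RN^{\sigma-1}\le RN^{\theta}$ because $\sigma-1\le\frac12\le\theta$. This proves \eqref{mu}.

It remains to bound $m$ by a multiple of $\mu N^\sigma+\one_{|\xi_3|\le1}N^\theta$. If the small frequency is $\xi_1$ or $\xi_2$, then $n>1$. Since $-s\le\sigma$ and $\sigma\ge1$ in every case,
\[
m\ls Nn^{-s}\le Nn^\sigma\le nN^\sigma\le\mu N^\sigma .
\]
If the small frequency is $\xi_3$, then $m\sim d\,\la n\ra^sN^{-2s}$, and there are three possibilities.
\begin{itemize}
\item $s=-\frac{13}{12}$. Then $d=n$ and $\mu=N$, so $m\ls N^{13/6}=\mu N^\sigma$.
\item $s>-\frac34$ and $d\le\mu$. Then $m\ls\mu N^{\max\{0,-2s\}}\le\mu N^\sigma$, because $-2s<\frac34-s\le\sigma$.
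\item $s>-\frac34$ and $d>\mu$. This happens only for \eqref{ND} with $\al_1=\al_2$, so $s>0$ by hypothesis. If $n\ge1$, then $m\ls N\le\mu N^\sigma$. If $n<1$, then $m\ls N^{1-2s}\le\one_{|\xi_3|\le1}N^\theta$ by \eqref{b}.
\end{itemize}
Thus \eqref{goal} holds everywhere, and Theorem \ref{bil} is proved.\qed

{\small
\begin{thebibliography}{99}

\bibitem{AC08} B.~Alvarez-Samaniego and X.~Carvajal. On the local well-posedness for some systems of coupled KdV equations. \emph{Nonlinear Anal.}, 69(2):692--715, 2008.

\bibitem{BPST92} J.~L. Bona, G.~Ponce, J.-C. Saut, and M.~M. Tom. A model system for strong interaction between internal solitary waves. \emph{Comm. Math. Phys.}, 143(2):287--313, 1992.

\bibitem{Bou93} J.~Bourgain. Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. II. The KdV-equation. \emph{Geom. Funct. Anal.}, 3(3):209--262, 1993.

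\bibitem{CLS} S.~Correia, F.~Linares, and J.~D. Silva. Sharp local well-posedness for the Schr\"odinger-Korteweg-de Vries system. arXiv:2408.10028.

\bibitem{COS} S.~Correia, F.~Oliveira, and J.~D. Silva. Sharp local well-posedness and nonlinear smoothing for dispersive equations through frequency-restricted estimates. arXiv:2302.03575.

\bibitem{Dei26} R.~Deiga. Sharp local well-posedness for the Hirota-Satsuma system. arXiv:2605.06503.

\bibitem{Fen94} X.~Feng. Global well-posedness of the initial value problem for the Hirota-Satsuma system. \emph{Manuscripta Math.}, 84(3-4):361--378, 1994.

\bibitem{GG84} J.~A. Gear and R.~Grimshaw. Weak and strong interactions between internal solitary waves. \emph{Stud. Appl. Math.}, 70(3):235--258, 1984.

\bibitem{Ger11} P.~Germain. Space-time resonances. arXiv:1102.1695.

\bibitem{Gru05} A.~Gr\"unrock. A bilinear Airy-estimate with application to gKdV-3. arXiv:math/0108184.

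\bibitem{HS81} R.~Hirota and J.~Satsuma. Soliton solutions of a coupled Korteweg-de Vries equation. \emph{Phys. Lett. A}, 85(8-9):407--408, 1981.

\bibitem{KPV93} C.~E. Kenig, G.~Ponce, and L.~Vega. The Cauchy problem for the Korteweg-de Vries equation in Sobolev spaces of negative indices. \emph{Duke Math. J.}, 71(1):1--21, 1993.

\bibitem{KPV96} C.~E. Kenig, G.~Ponce, and L.~Vega. A bilinear estimate with applications to the KdV equation. \emph{J. Amer. Math. Soc.}, 9(2):573--603, 1996.

\bibitem{MB03} A.~J. Majda and J.~A. Biello. The nonlinear interaction of barotropic and equatorial baroclinic Rossby waves. \emph{J. Atmospheric Sci.}, 60(15):1809--1821, 2003.

\bibitem{Oh09} T.~Oh. Diophantine conditions in well-posedness theory of coupled KdV-type systems: local theory. \emph{Int. Math. Res. Not. IMRN}, (18):3516--3556, 2009.

\bibitem{Tao01} T.~Tao. Multilinear weighted convolution of $L^2$-functions, and applications to nonlinear dispersive equations. \emph{Amer. J. Math.}, 123(5):839--908, 2001.

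\bibitem{YZ} X.~Yang and B.-Y. Zhang. Local well-posedness of the coupled KdV-KdV systems on $\mathbb{R}$. arXiv:1812.08261.

\end{thebibliography}
}

\end{document}
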